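\documentclass[nofootinbib,prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\BR}{\text{BR}}

\begin{document}

\title{Flavor Violating Higgs Decays in the Presence of Cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reexamine the indirect constraints on lepton flavor violating couplings of
the 125~GeV Higgs boson, keeping all interference terms. We show that the two
leading contributions to $\mu\to e$ conversion, tree level Higgs exchange and
the two loop dipole, have opposite signs. The standard predictions add them.
In aluminum they cancel almost completely. If only the $e\mu$ couplings are
present and the two loop coefficient is near its value for a TeV scale
completion, the ratio of conversion to $\mu\to e\gamma$ is below
$3.8\times10^{-4}$, instead of the accepted $(8.7\pm0.3)\times10^{-3}$.
The upper limit on Higgs induced conversion then tightens from
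$1.3\times10^{-15}$ to $6\times10^{-17}$. We next let all six off-diagonal
lepton couplings vary at once. The familiar limit on $h\to e\mu$ from
$\mu\to e\gamma$ no longer holds, and we replace it by
$\BR(h\to e\mu)<1.3\times10^{-6}$. This is more than thirty times stronger
than the direct LHC limit, and an explicit example comes within a factor of
three of it. A sizeable Higgs induced signal at Mu2e or COMET would require
both $h\to\tau\mu$ and $h\to\tau e$ to occur.
\end{abstract}

\maketitle

\section{Introduction}

Soon after the Higgs discovery, Harnik, Kopp and Zupan~\cite{HKZ} surveyed the
constraints on its flavor violating (FV) couplings, extending
Refs.~\cite{GLP,BEI}. They found that rare decays leave much room for
$h\to\tau\mu$ and $h\to\tau e$, while $\mu\to e$ transitions require
$\BR(h\to e\mu)\lesssim2\times10^{-8}$ provided that no cancellations occur.
The searches they advocated have since been performed. At 95\% CL they
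give~\cite{CMStau,ATLAStau,CMSemu}
\begin{align}
 \BR(h\to\tau\mu)&<1.5\times10^{-3}, \qquad
 \BR(h\to\tau e)<2.0\times10^{-3}, \nonumber\\
 \BR(h\to e\mu)&<4.4\times10^{-5}.
 \label{eq:LHC}
\end{align}

The next step in the $e\mu$ sector is expected from the Mu2e and COMET searches
for $\mu\to e$ conversion in aluminum. The nucleon and nuclear matrix elements
have been refined for this purpose~\cite{KKO,CHP,CFRR,Heinz}. The most precise
prediction for Higgs mediated conversion that we know of is that of Cirigliano,
Fuyuto, Ramsey-Musolf and Rule~\cite{CFRR},
\begin{align}
 B_{\rm Al}/B_\gamma=(8.7\pm0.3)\times10^{-3}.
 \label{eq:old}
\end{align}
Here $B_\gamma=\BR(\mu\to e\gamma)$, and $B_N$ is the conversion rate in the
nucleus $N$ divided by the capture rate. With the MEG~II limit
$B_\gamma<1.5\times10^{-13}$~\cite{MEG}, Eq.~\eqref{eq:old} allows $B_{\rm Al}$
up to $1.3\times10^{-15}$, well above the planned sensitivities.

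In this paper we show that two cancellations change this picture. The first
needs no tuning of the FV couplings. The Higgs force between a lepton and a
nucleus is attractive, whereas the dipole induced by the same coupling acts as
a repulsive potential of almost equal strength. That the sign of the dipole
term in the conversion formula depends on the convention for the covariant
derivative is known, see e.g.\ Ref.~\cite{Heinz}. We have not found the
resulting cancellation for the Higgs boson in the literature, and the numbers
of Refs.~\cite{HKZ,CFRR} correspond to constructive interference. We fix the
sign directly from the Dirac equation.

The second cancellation can occur in $\mu\to e\gamma$, between the two loop
term proportional to $Y_{e\mu}$ and the one loop term proportional to
$Y_{e\tau}Y_{\tau\mu}$. These terms were bounded separately in
Refs.~\cite{BEI,HKZ,Dorsner}, and their sum appears in Ref.~\cite{BMF}. We
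determine how large $\BR(h\to e\mu)$ can become along this direction. The
closest earlier result is the bound from tree level Higgs exchange in
conversion~\cite{CHP}. We extend it by bounding the dipole and penguin terms
that can interfere with this exchange. Our improvements concern the $e\mu$
sector and its correlation with the $\tau$ modes. For $h\to\tau\mu$ and
$h\to\tau e$ individually we do not improve on Eq.~\eqref{eq:LHC}.

Section~\ref{sec:framework} states our assumptions. In Sec.~\ref{sec:leptons}
we obtain the amplitudes and the bounds, and in Sec.~\ref{sec:search} we
discuss the coming searches. Section~\ref{sec:conclusions} summarizes the
results. The derivation of the sign and the details of the loop coefficients
are in the appendix.

\section{The framework}
\label{sec:framework}

We use the effective theory of Ref.~\cite{HKZ}. In the mass basis the charged
leptons couple to the Higgs through
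\begin{align}
 {\cal L}_Y=-Y_{ij}\,\bar\ell^i_L\ell^j_R\,h+h.c.,
\end{align}
with off-diagonal entries generated at a scale $\Lambda$ by the operator
$(\bar L\ell_RH)H^\dagger H$. These entries are arbitrary complex numbers and
are the only source of lepton flavor violation. In particular, direct FV
contributions of heavier states are neglected. Flavor diagonal couplings have
their Standard Model (SM) values unless we say otherwise. We take
$v=246.22$~GeV, $m_h=125.2$~GeV and $\Gamma_h=4.1$~MeV, so that
\begin{align}
 \BR(h\to\ell_i\ell_j)=\frac{m_h}{8\pi\Gamma_h}\,y_{ij}^2=1215\,y_{ij}^2,
 \qquad y_{ij}\equiv\sqrt{|Y_{ij}|^2+|Y_{ji}|^2}.
 \label{eq:BR}
\end{align}
The LHC limits then imply
\begin{align}
 P\equiv y_{\tau e}\,y_{\tau\mu}<1.43\times10^{-6}.
 \label{eq:P}
\end{align}

\paragraph{The low energy Lagrangian.}
Let $D_\alpha=\partial_\alpha+iqA_\alpha$ act on the leptons, with $q=-e$ and
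$e>0$. The dipole and scalar interactions are
\begin{align}
 {\cal L}_{\rm eff}={}&-\frac{m_\mu}{8\pi^2}\,qF_{\alpha\beta}\,
   \bar e\,\sigma^{\alpha\beta}(c_RP_R+c_LP_L)\mu \nonumber\\
  &+\frac{f_Nm_N}{v\,m_h^2}\,\bar e\,(Y_{e\mu}P_R+Y_{\mu e}^*P_L)\mu\;
   (\bar pp+\bar nn)+h.c.
 \label{eq:Leff}
\end{align}
Since $qF_{\alpha\beta}=-i[D_\alpha,D_\beta]$, the sign of $c_{L,R}$ does not
depend on the convention for $D_\alpha$. In the flavor diagonal case a positive
$c$ is a positive contribution to $g-2$. The $c_{L,R}$ agree in sign and
normalization with those of Ref.~\cite{HKZ}.

The Higgs--nucleon coupling is fixed by
$f_Nm_N=\frac29m_N+\frac79(\sigma_{\pi N}+\sigma_s)$. The inputs
$\sigma_{\pi N}=59.1(3.5)$~MeV and $\sigma_s=41(9)$~MeV of Ref.~\cite{CFRR}
give $0.287$~GeV. The form factor and two-nucleon corrections computed there
lower this by about $0.01$~GeV. We therefore use
\begin{align}
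 f_Nm_N=(0.28\pm0.02)~\text{GeV},
 \label{eq:fN}
\end{align}
and in each bound we take the less favorable end of this range.

\paragraph{The two loop coefficient.}
We write the part of the dipole that is linear in the FV couplings as
\begin{align}
 c_R=\kappa XY_{e\mu},\qquad c_L=\kappa XY_{\mu e}^*,\qquad
 \kappa=\frac{\alpha}{4\pi v\,m_\mu}=2.232\times10^{-5}~\text{GeV}^{-2}.
 \label{eq:X}
\end{align}
The top loop contributes $-2.7$ to $X$. This is the known negative sign of
fermionic Barr--Zee diagrams with scalar exchange in $g-2$~\cite{CCCK}. The
bosonic loops are larger and of opposite sign, so $X>0$. The coefficient used
in Ref.~\cite{HKZ}, taken from Ref.~\cite{CHK}, corresponds to $X=2.65$.

Gauge invariant calculations have since shown that $X$ depends logarithmically
on the scale of new physics~\cite{PPR,AGHP,ABJ}. If the FV couplings come from
mixing with a second doublet of mass $M\gg v$, the results of Ref.~\cite{AGHP}
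give (see Appendix~\ref{app:X})
\begin{align}
 X\simeq3.0+0.48\,\log(M/\text{TeV}).
 \label{eq:XM}
\end{align}
We keep $X$ as a parameter and quote numbers for two windows,
\begin{align}
 \text{I}:\ 2.4\le X\le4.5,\qquad\qquad \text{II}:\ 2\le X\le8.
 \label{eq:windows}
\end{align}
Window I contains the value of Ref.~\cite{HKZ} and the range $M=1$--$10$~TeV.
Window II extends this to $M=10^3$~TeV. The margins are our allowance for
higher orders and power corrections, which we have not computed. Our strongest
bound on $h\to e\mu$ with all couplings present, Eq.~\eqref{eq:main}, does not
depend on $X$.

\section{Leptonic flavor violating Higgs couplings}
\label{sec:leptons}

Table~\ref{tab:results} compares our results with the previous ones. The rest
of this section derives its entries. When several experimental limits enter
one bound, we saturate all of them and add the amplitudes linearly. We do not
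construct a combined confidence level.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{llcc}
 FV couplings & Quantity & Previous & This work\\ \hline
 $Y_{e\mu},Y_{\mu e}$ & $B_{\rm Al}/B_\gamma$ & $8.7\times10^{-3}$~\cite{CFRR}
   & $<3.8\times10^{-4}$ (I)\\
 & & & $<1.13\times10^{-3}$ (II)\\
 $Y_{e\mu},Y_{\mu e}$ & $B_{\rm Al}$ & $<1.3\times10^{-15}$~\cite{CFRR,MEG}
   & $<5.7\times10^{-17}$ (I)\\
 & & & $<1.7\times10^{-16}$ (II)\\ \hline
 all six & $\BR(h\to e\mu)$ & $<4.4\times10^{-5}$~\cite{CMSemu}
   & $<1.3\times10^{-6}$\\
 all six, any $f_N$ & $\BR(h\to e\mu)$ & $<4.4\times10^{-5}$~\cite{CMSemu}
   & $<2.0\times10^{-6}\,(3/X)^2$
\end{tabular}
\end{ruledtabular}
\caption{Limits on Higgs induced $\mu\to e$ conversion and on $h\to e\mu$.
The labels I and II refer to the windows in Eq.~\eqref{eq:windows}.}
\label{tab:results}
\end{table}

\subsection{Constraints from $\mu\to e\gamma$}

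It is convenient to collect the two electron chiralities into vectors
$\bm Y=(Y_{e\mu},Y_{\mu e}^*)$ and $\bm C=(c_R,c_L)/\kappa$. Then
$|\bm Y|=y_{e\mu}$ and
\begin{align}
 B_\gamma=B_0\,|\bm C|^2,\qquad
 B_0=\frac{3\alpha^3v^2}{8\pi^3m_\mu^2}=0.02552,
 \label{eq:Bgamma}
\end{align}
so MEG~II requires $|\bm C|<2.42\times10^{-6}$. Adding the one loop diagrams
with an internal $\tau$~\cite{BEI,HKZ,ABJ} to Eq.~\eqref{eq:X} gives
\begin{align}
 \bm C=X\bm Y+\bm T,\qquad
 \bm T=\Big(Y_{e\tau}\big[aY_{\tau\mu}+bY_{\mu\tau}^*\big],\;
            Y_{\tau e}^*\big[aY_{\mu\tau}^*+bY_{\tau\mu}\big]\Big),
 \label{eq:C}
\end{align}
where
\begin{align}
 a=\frac{m_\tau}{8\kappa\,m_\mu m_h^2}
   \Big(2\log\frac{m_h^2}{m_\tau^2}-3\Big)=84.2,\qquad
 b=\frac{1}{24\kappa\,m_h^2}=0.12.
\end{align}
For $\bm T=0$ one finds $\BR(h\to e\mu)<7.9\times10^{-10}\,(3/X)^2$. This is
just the bound of Ref.~\cite{HKZ} with current data.

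In general, the Cauchy--Schwarz inequality bounds each square bracket in
Eq.~\eqref{eq:C} by $\sqrt{a^2+b^2}\,y_{\tau\mu}$. Hence $|\bm T|\le84.2\,P$ and
\begin{align}
 X\,y_{e\mu}\le\sqrt{B_\gamma/B_0}+84.2\,P
 \label{eq:triangle}
\end{align}
for all phases and chiral structures. With Eq.~\eqref{eq:P}, the second term
can be fifty times larger than the first.

\subsection{Constraints from $\mu\to e$ conversion in nuclei}
\label{sec:conversion}

The coherent conversion rate that follows from Eq.~\eqref{eq:Leff} is
\begin{align}
 \Gamma_N=m_\mu^5\,\bigg|\frac{e\,D}{16\pi^2}\,\kappa\,\bm C
   -\frac{2f_Nm_N\,S}{v\,m_h^2}\,\bm Y\bigg|^2 .
 \label{eq:rate}
\end{align}
Here $D$ and $S=S^{(p)}+S^{(n)}$ are the overlap integrals of Ref.~\cite{KKO}
in units of $m_\mu^{5/2}$, and both are positive. We derive
Eq.~\eqref{eq:rate}, including the minus sign, in Appendix~\ref{app:sign}.

The sign has a familiar counterpart in atomic physics. A positive anomalous
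moment $a_\ell$ adds $a_\ell\nabla^2U/(4m_\ell^2)$ to the Darwin term, where $U$
is the Coulomb energy. Since $\nabla^2U=e^2n_p$, with $n_p$ the proton density,
this contact potential is repulsive and raises $S$ levels, as it does in the
Lamb shift. Scalar exchange with couplings of equal sign is attractive. Thus
for $X>0$ the two effects oppose each other.

Higgs loops also generate vector operators. Reference~\cite{HKZ} left open
whether their two loop coefficients could be enhanced like that of the dipole.
Chiral symmetry prevents this, as anticipated in Ref.~\cite{Paradisi}. We show
in Appendix~\ref{app:vector} that only the $\tau$ loop penguins need to be
kept. Calling their contribution $\bm V$, we can write
\begin{align}
 B_N=R_NB_0\,\big|\bm C-X_N\bm Y+\bm V\big|^2,\qquad |\bm V|\le k_NP,
 \label{eq:BN}
\end{align}
with
\begin{align}
 R_N=\frac{G_F^2m_\mu^5D^2}{192\pi^2\,\Gamma_{\rm capt}},\qquad
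 X_N=\frac{128\pi^3m_\mu f_Nm_N}{e\,\alpha\,m_h^2}\,\frac SD
    =(3.39\pm0.24)\,\frac SD .
\end{align}
The constant $k_N$ is computed to leading logarithmic accuracy for
$\Lambda\le100$~TeV. Numerical values are listed in Table~\ref{tab:nuclei}.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 $N$ & $D$ & $S$ & $V^{(p)}$ & $V^{(n)}$ & $\Gamma_{\rm capt}$ [neV]
   & $10^3R_N$ & $X_N$ & $k_N$\\ \hline
 Al & 0.0359 & 0.03268 & 0.01635 & 0.01750 & 0.463 & 2.63 & 3.09(22) & 10.2\\
 Ti & 0.0864 & 0.08047 & 0.04029 & 0.04646 & 1.705 & 4.14 & 3.16(23) & 11.1\\
 Au & 0.167  & 0.109   & 0.0974  & 0.146   & 8.603 & 3.06 & 2.21(16) & 17.1
\end{tabular}
\end{ruledtabular}
\caption{Nuclear inputs and the constants in Eq.~\eqref{eq:BN}. The overlap
integrals for Al and Ti are from Ref.~\cite{Heinz}. For Au we take $D$ and $S$
from Ref.~\cite{CFRR} and the $V$'s for equal proton and neutron distributions
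from Ref.~\cite{KKO}, a choice that weakens our bound. Capture rates are as in
Ref.~\cite{CFRR}.}
\label{tab:nuclei}
\end{table}

If the only FV couplings are $Y_{e\mu}$ and $Y_{\mu e}$, then $\bm C=X\bm Y$
and $\bm V=0$. The couplings drop out of the ratio of rates,
\begin{align}
 \frac{B_N}{B_\gamma}=R_N\Big(1-\frac{X_N}{X}\Big)^2 .
 \label{eq:ratio}
\end{align}
Comparison with Eq.~\eqref{eq:XM} shows that the coherent amplitude in aluminum
passes through zero at $M\approx1$~TeV. For the value $X=2.65$ of
Ref.~\cite{HKZ} the central value of the ratio is $7\times10^{-5}$, two orders
of magnitude below Eq.~\eqref{eq:old}.

So close to a zero only upper limits are meaningful. For
$2.87\le X_{\rm Al}\le3.31$, the largest value of $|1-X_{\rm Al}/X|$ is $0.379$
in window I and $0.655$ in window II. Therefore
\begin{align}
 \text{I}:&\quad B_{\rm Al}<3.8\times10^{-4}\,B_\gamma<5.7\times10^{-17},
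 \nonumber\\
 \text{II}:&\quad B_{\rm Al}<1.13\times10^{-3}\,B_\gamma<1.7\times10^{-16}.
 \label{eq:Allimit}
\end{align}
These limits are stronger than the one implied by Eq.~\eqref{eq:old} by factors
of about 23 and 8. More generally, any $X\ge1.7$ gives
$B_{\rm Al}\le R_{\rm Al}B_\gamma<4\times10^{-16}$.

The difference from earlier work is due to the sign. With the inputs of
Ref.~\cite{HKZ} for gold ($D=0.189$, $S=0.1532$, $f_N=0.461$, $X=2.65$), the two
terms in Eq.~\eqref{eq:rate} are $2.15$ and $3.45$ in units of
$10^{-8}\,y_{e\mu}~\text{GeV}^{-2}$. The limit
$B_{\rm Au}<7\times10^{-13}$~\cite{Bertl} bounds the amplitude by
$6.76\times10^{-13}~\text{GeV}^{-2}$. Adding the two terms gives
$y_{e\mu}<1.2\times10^{-5}$, which is the value quoted in Ref.~\cite{HKZ}.
Subtracting them gives $5.2\times10^{-5}$. Likewise, Eq.~\eqref{eq:old} is 3.3
times the pure dipole value $R_{\rm Al}$. With the correct sign this would need
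$X\simeq1.1$ or $X<0$, far from the two loop result.

\subsection{Allowed branching ratio for $h\to e\mu$}

We now let all six couplings be nonzero. The triangle inequality applied to
Eq.~\eqref{eq:BN}, together with Eq.~\eqref{eq:Bgamma}, gives
\begin{align}
 X_N\,y_{e\mu}\le\sqrt{\frac{B_N}{R_NB_0}}+\sqrt{\frac{B_\gamma}{B_0}}+k_NP .
 \label{eq:master}
\end{align}
Each term on the right is bounded by a measurement. The decomposition
\eqref{eq:C} has not been used, so Eq.~\eqref{eq:master} holds for any $X$. It
also survives arbitrary dipole operators from heavier states. The SINDRUM~II
limit $B_{\rm Ti}<6.1\times10^{-13}$~\cite{Wintz} yields
$2.93\,y_{e\mu}<(7.60+0.24+1.59)\times10^{-5}$, that is
\begin{align}
 y_{e\mu}<3.2\times10^{-5},\qquad \BR(h\to e\mu)<1.3\times10^{-6}.
 \label{eq:main}
\end{align}
The penguin term is the least precisely known, but it is a small part of the
total. Doubling it would change the bound to $1.7\times10^{-6}$. The titanium
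limit appeared only in conference proceedings. The gold limit alone gives
$\BR(h\to e\mu)<4.3\times10^{-6}$, still ten times below Eq.~\eqref{eq:LHC}.

Equation~\eqref{eq:main} relies on the SM value of $f_N$, which nonstandard
light quark Yukawa couplings could change. Equation~\eqref{eq:triangle} provides
a second bound that involves neither $f_N$ nor the penguins. In terms of
branching ratios it reads
\begin{align}
 X\sqrt{\BR(h\to e\mu)}\le218\sqrt{B_\gamma}
   +2.42\sqrt{\BR(h\to\tau e)\,\BR(h\to\tau\mu)},
 \label{eq:sumrule}
\end{align}
and it gives $\BR(h\to e\mu)<2.0\times10^{-6}\,(3/X)^2$.\footnote{If the total
width is $r$ times its SM value, the two terms on the right of
Eq.~\eqref{eq:sumrule} are multiplied by $r^{-1/2}$ and $r^{1/2}$,
respectively. The limits in Eq.~\eqref{eq:LHC} assume SM production rates.}

These bounds are close to the best that present data allow. Take $X=3$ and
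\begin{align}
 Y_{e\tau}=Y_{\tau\mu}=8.4\times10^{-4},\qquad
 Y_{e\mu}=-\frac aX\,Y_{e\tau}Y_{\tau\mu}=-1.98\times10^{-5},
\end{align}
with the other three couplings zero. Then $\bm C=\bm V=0$, and
Eq.~\eqref{eq:BN} gives $B_{\rm Ti}=4.1\times10^{-13}$ and
$B_{\rm Au}=1.5\times10^{-13}$. Both $\tau$ modes have branching ratio
$8.6\times10^{-4}$. The products $Y_{ij}Y_{ji}$ that enter the electric dipole
moments vanish, and the $\tau$ couplings are more than ten times below the
limits from rare $\tau$ decays~\cite{HKZ}. With the dipole and penguins absent,
$\mu\to3e$ is suppressed by the electron Yukawa coupling. This tuned point is
therefore allowed. It has $\BR(h\to e\mu)=4.8\times10^{-7}$, which is 600 times
the usual indirect limit and within a factor of three of Eq.~\eqref{eq:main}.

\section{Searching for flavor violating Higgs couplings with muon conversion}
\label{sec:search}

\subsection{The reach for the $e\mu$ couplings}

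For definiteness we take a future limit
$B_{\rm Al}<8\times10^{-17}$~\cite{Mu2e}. According to Eq.~\eqref{eq:old} this
would be equivalent to $B_\gamma<9\times10^{-15}$, and conversion would become
the best probe of $Y_{e\mu}$ by a wide margin. Equation~\eqref{eq:Allimit}
shows that in window I it would not reach the present MEG~II bound.

Another light target would not remove the suppression. For small $Z\alpha$ and
equal proton and neutron profiles, Eq.~\eqref{eq:identity} below gives
$S/D\simeq A/(8eZ)$, so that
\begin{align}
 X_N\simeq\frac{4\pi^2m_\mu f_Nm_N}{\alpha^2m_h^2}\,\frac AZ=1.40\,\frac AZ .
\end{align}
This is close to 3 for any nucleus with $A/Z\simeq2$--$2.3$.

Conversion remains the best way to close the direction along which
$\mu\to e\gamma$ cancels. Inserting the same future limit into
Eq.~\eqref{eq:master}, with no improvement from MEG~II or the LHC, gives
$\BR(h\to e\mu)<5\times10^{-8}$ for arbitrary FV couplings.

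\subsection{Implications of a signal for $h\to\tau\mu$ and $h\to\tau e$}

We can also use Eq.~\eqref{eq:C} to eliminate $\bm Y$ from the conversion
amplitude,
\begin{align}
 \bm C-X_N\bm Y+\bm V=\Big(1-\frac{X_N}{X}\Big)\bm C+\frac{X_N}{X}\,\bm T+\bm V .
\end{align}
In window II the first term is limited by Eq.~\eqref{eq:Allimit}. For aluminum
the other two are together at most $(84.2\times3.31/2+10.2)P\simeq150\,P$.
Hence
\begin{align}
 \sqrt{B_{\rm Al}}\le1.3\times10^{-8}
  +1.0\times10^{-3}\sqrt{\BR(h\to\tau e)\,\BR(h\to\tau\mu)} .
\end{align}
A Higgs induced signal above $1.7\times10^{-16}$ therefore requires both $\tau$
modes. Their geometric mean would have to be at least $1.8\times10^{-5}$ for
$B_{\rm Al}=10^{-15}$. For $B_{\rm Al}=10^{-13}$ it would have to be at least
$3\times10^{-4}$, a factor of six below the present LHC limits.

\section{Conclusions}
\label{sec:conclusions}

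We have derived constraints on lepton flavor violating Higgs couplings that
take the interference between all leading contributions into account. As in
Ref.~\cite{HKZ}, we assumed that the Higgs couplings are the only source of
flavor violation. Four-fermion operators or a $Z\mu e$ vertex generated
directly by heavier states lie outside this analysis.

\paragraph*{Destructive interference in conversion.}
Higgs exchange and the two loop dipole nearly cancel in light nuclei. The
$e\mu$ couplings alone can produce at most $B_{\rm Al}\simeq6\times10^{-17}$
in window I and $1.7\times10^{-16}$ in window II. A larger signal would point
to the $\tau$ couplings, to nonstandard flavor diagonal couplings, or to other
new physics.

\paragraph*{The allowed size of $h\to e\mu$.}
The limit near $10^{-9}$ from $\mu\to e\gamma$ holds only if the $\tau$ loop is
negligible. For arbitrary FV couplings the limit is $1.3\times10^{-6}$, and
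values near $5\times10^{-7}$ are allowed by the data. An observation of
$h\to e\mu$ close to the present LHC sensitivity could not be explained by the
lepton Yukawa matrix alone, however its off-diagonal entries are tuned.

\appendix
\section{Further details on $\mu\to e$ transitions}

\subsection{The relative sign of the dipole and scalar amplitudes}
\label{app:sign}

The leptons obey the Dirac equation with Hamiltonian
$\bm\alpha\cdot\bm p+\beta m+U(r)$. The Coulomb energy satisfies $U'=eE$, where
$E(r)>0$ is the outward electric field of the nucleus. Gauss's law reads
$(r^2E)'=e\,r^2n_{\rm ch}$, with the charge density $n_{\rm ch}$ normalized to
$Z$. We neglect the electron mass and the nuclear recoil, so both leptons have
the same energy $\epsilon$.

An $s_{1/2}$ solution has the form $\psi=(g\,\chi_-,\;if\,\chi_+)^T$, where the
normalized spinor harmonics obey
$\bm\sigma\cdot\hat{\bm r}\,\chi_\mp=-\chi_\pm$. With $W=\epsilon-U$, the real
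radial functions satisfy
\begin{align}
 g'=(W+m)f,\qquad f'=-\frac2r f-(W-m)g .
 \label{eq:radial}
\end{align}
The muon is normalized to one and the electron to
$2\pi\delta(\epsilon-\epsilon')$, so the rate into each partial wave is the
square of the matrix element. In this appendix we restore the dimension of the
overlap integrals. They are~\cite{KKO,CFRR}
\begin{align}
 D&=-2\sqrt2\,m_\mu\int dr\,r^2E\,(g_ef_\mu+f_eg_\mu),\nonumber\\
 S^{(i)},\,V^{(i)}&=\frac1{2\sqrt2}\int dr\,r^2n_i\,(g_eg_\mu\mp f_ef_\mu),
 \label{eq:overlap}
\end{align}
where $n_i$ is the proton or neutron number density.

Consider first the parity even part of Eq.~\eqref{eq:Leff}, with coefficients
$\bar c=(c_R+c_L)/2$ and $\bar Y=(Y_{e\mu}+Y_{\mu e}^*)/2$. In an electric field
$\sigma^{\alpha\beta}F_{\alpha\beta}=2i\,\bm\alpha\cdot\bm E$. The product
$q\bm E=-U'\hat{\bm r}$ is the force on the lepton and is free of conventions.
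The perturbation of the Dirac Hamiltonian is thus
\begin{align}
 \delta H=-\frac{i\,m_\mu\bar c}{4\pi^2}\,U'\,\beta\,\bm\alpha\cdot\hat{\bm r}
   -\frac{f_Nm_N\bar Y}{v\,m_h^2}\,(n_p+n_n)\,\beta .
\end{align}
We have
$\beta\,\bm\alpha\cdot\hat{\bm r}\,\psi_\mu=(-if_\mu\chi_-,\;g_\mu\chi_+)^T$.
The angular integrals are therefore
\begin{align}
 \int d\Omega\,\psi_e^\dagger\beta\,\bm\alpha\cdot\hat{\bm r}\,\psi_\mu
   =-i(g_ef_\mu+f_eg_\mu),\qquad
 \int d\Omega\,\psi_e^\dagger\beta\,\psi_\mu=g_eg_\mu-f_ef_\mu .
\end{align}
With the definitions \eqref{eq:overlap} this gives
\begin{align}
 \langle e|\delta H|\mu\rangle=\sqrt2\,\bigg[\frac{e\,D}{16\pi^2}\,\bar c
   -\frac{2f_Nm_N\,S}{v\,m_h^2}\,\bar Y\bigg].
 \label{eq:me}
\end{align}

The parity odd part has an extra $\gamma_5$, which commutes with both $1$ and
$\sigma^{\alpha\beta}$. For a massless electron $\gamma_5$ maps the $p_{1/2}$
solution into the $s_{1/2}$ solution. Up to an overall phase, the $p_{1/2}$
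amplitude is therefore Eq.~\eqref{eq:me} with $\bar c\to(c_R-c_L)/2$ and
$\bar Y\to(Y_{e\mu}-Y_{\mu e}^*)/2$. The sum of the two squared amplitudes is
Eq.~\eqref{eq:rate}.

The tabulated $D$ and $S$ are positive, and Ref.~\cite{CFRR} obtains them with
exactly the conventions \eqref{eq:radial} and \eqref{eq:overlap}. Their relative
sign can also be checked without the tables. Equation~\eqref{eq:radial}, with
$m=m_\mu$ for the muon and $m=0$ for the electron, implies
\begin{align}
 (g_eg_\mu+f_ef_\mu)'+\frac4r f_ef_\mu=m_\mu(g_ef_\mu+f_eg_\mu).
\end{align}
We insert this into $D$, integrate by parts and use Gauss's law. The boundary
terms vanish because $r^2E\to0$ at the origin and the muon is bound. The result
is the exact relation
\begin{align}
 D=8e\,V^{({\rm ch})}-8\sqrt2\int dr\,r\,E\,f_ef_\mu ,
 \label{eq:identity}
\end{align}
where $V^{({\rm ch})}$ is the vector overlap with $n_{\rm ch}$. For a
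nonrelativistic muon $f_\mu\to0$, and Eq.~\eqref{eq:identity} reduces to the
known approximation $D\simeq+8eS^{(p)}$~\cite{KKO}. In aluminum
$8eS^{(p)}=0.038$, close to $D=0.036$.

The formula of Ref.~\cite{KKO} adds the dipole and scalar terms when the
operators $\bar e\sigma^{\alpha\beta}\mu F_{\alpha\beta}$ and
$\bar e\mu\,\bar NN$ have coefficients of equal sign. By Eq.~\eqref{eq:me} this
is correct if $D_\alpha=\partial_\alpha+ieA_\alpha$ on the leptons. The
coefficients $c_{L,R}$ of Ref.~\cite{HKZ} belong to the opposite convention.
Combining the two with $e>0$ reverses the interference.

\subsection{The two loop coefficient for a heavy second doublet}
\label{app:X}

This subsection translates the results of Ref.~\cite{AGHP}, where the
decoupling limit was also studied, into our notation. Let a doublet $H_2$ of
mass $M$ couple to no fermions other than $e$ and $\mu$, and let it interact
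with $H$ only through $(H^\dagger H)(H^\dagger H_2)+h.c.$ We work to first order
in its Yukawa matrix and neglect the lepton masses. Flavor symmetry then makes
the dipole matrix proportional to the induced shift of $Y$. The constant $X$
can thus be read off from the electron electric dipole moment.

Write the quantity $\delta_e$ of Ref.~\cite{AGHP} as
$c_\ell\sum_k\text{Im}(q_{k2})\,q_{k1}F_k$, where $k$ labels the neutral
scalars. By orthogonality the weight of the heavy states is minus that of the
light state. The top--photon diagram contributes $\frac{32}3f(m_t^2/m_h^2)$ to
$F_h$ and $-\frac83f(m_t^2/m_h^2)$ to $X$, with $f$ the Barr--Zee function of
Ref.~\cite{HKZ}. This fixes the sign and normalization,
\begin{align}
 X=-\tfrac14\,(F_h-F_H).
\end{align}

We use $m_W=80.37$~GeV, $m_Z=91.19$~GeV, $m_t=172.6$~GeV and
$c_W=m_W/m_Z$, and we define $L=\log(M^2/m_h^2)$. For $M\to\infty$ the terms of
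$F_h$ are as follows, with equation numbers referring to Ref.~\cite{AGHP}.
\begin{center}
\begin{tabular}{lcc}
 \hline\hline
 Diagrams & Eq. & Contribution to $F_h$\\ \hline
 top loop, $\gamma$ and $Z$ exchange & (24), (25) & $10.72+0.20$\\
 $b$, $c$ and $\tau$ loops & (24) & $0.10$\\
 $W$ loop, $\gamma$ and $Z$ exchange & (32), (33) & $-14.15-0.07$\\
 $W$ loop, charged current & (36) & $11.25+1.120\,L$\\
 neutral and charged kites & (38), (40) & $-0.54-17.67$\\ \hline\hline
\end{tabular}
\end{center}
For the heavy states the power enhanced and double logarithmic terms cancel
among the same expressions, leaving
\begin{align}
 F_H=-4+2\log\frac{M^2}{m_W^2}
  +\frac{(1-4s_W^2)(1-2s_W^2)}{4s_W^2c_W^2}\log\frac{M^2}{m_Z^2}
  =-2.17+2.086\,L .
\end{align}
Hence $X=2.00+0.241\,L$, which is Eq.~\eqref{eq:XM}. The coefficient of the
logarithm is $3/(16c_W^2)$, in agreement with the anomalous dimension of
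Ref.~\cite{PPR}. We have dropped terms of order $v^2/M^2$. They carry double
logarithms~\cite{Davidson}, so we use Eq.~\eqref{eq:XM} only for $M\ge1$~TeV.

\subsection{Vector contributions to $\mu\to e$ conversion}
\label{app:vector}

Treat the lepton masses and Yukawa couplings as spurions of the separate phase
rotations of $e_{L,R}$, $\mu_{L,R}$ and $\tau_{L,R}$. The coupling $Y_{e\mu}$ has
the charges needed to multiply $\bar e_L\mu_R$ or
$\bar e_L\sigma^{\alpha\beta}\mu_R$ with no further factor. The one loop dipole
nevertheless carries $m_\mu Y_{\mu\mu}$, and the two loop dipole dominates
because it avoids this factor.

A vector operator has no such option. At any loop order, $Y_{e\mu}$ can multiply
$\bar e_L\gamma^\alpha\mu_L$ only together with $m_\mu$ or $Y_{\mu\mu}^*$. It can
multiply $\bar e_R\gamma^\alpha\mu_R$ only together with $m_e$ or $Y_{ee}^*$. The
same reasoning applies to $Y_{\mu e}$. The one loop penguins already contain
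just one such factor, so two loop terms are ordinary radiative corrections to
them. In the units of Eq.~\eqref{eq:BN} these penguins are of order
$k_N(m_\mu/v)\,y_{e\mu}\sim5\times10^{-3}\,y_{e\mu}$. This is far below the
uncertainty of $X_Ny_{e\mu}$, and we drop them.

The remaining vector terms come from the $\tau$ loop. They are proportional to
$\eta=Y_{e\tau}Y_{\mu\tau}^*$ for a left-handed electron and to
$\eta'=Y_{\tau e}^*Y_{\tau\mu}$ for a right-handed one, and
$|\eta|^2+|\eta'|^2\le P^2$. We describe the left-handed case. The steps leading
to Eq.~\eqref{eq:me} show that an operator
$G_i(\bar e_L\gamma^\alpha\mu_L)(\bar N_i\gamma_\alpha N_i)$ adds a term of
magnitude $2|G_i|V^{(i)}$ to the amplitude in Eq.~\eqref{eq:rate}.

The photon penguin was computed in Refs.~\cite{HKZ,Dorsner}, and its logarithm
is easily recovered. After a Fierz transformation, Higgs exchange gives
$-\frac{\eta}{2m_h^2}(\bar e_L\gamma^\alpha\mu_L)(\bar\tau_R\gamma_\alpha\tau_R)$.
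Closing the $\tau$ loop on a photon multiplies the vector part of the $\tau$
current by $\frac{e^2}{12\pi^2}\log(m_h^2/m_\tau^2)$. Thus
\begin{align}
 |G_p|=\frac{\alpha\,|\eta|}{12\pi m_h^2}\log\frac{m_h^2}{m_\tau^2}.
\end{align}

The $Z$ penguin is logarithmically divergent, as expected for a double
insertion of dimension six operators~\cite{ADG}. The $h$--$\tau_R$ loop
generates an off-diagonal kinetic term with coefficient
$\frac{\eta}{32\pi^2}\log(\Lambda^2/m_h^2)$. The $Z$ attaches to the internal
$\tau_R$, so this term carries the $Z$ charge of a right-handed lepton.
Diagonalizing the kinetic terms leaves the difference of the right- and
left-handed charges, which is $1/2$. The resulting $Z\mu e$ coupling is
$\frac{\eta}{64\pi^2}\log(\Lambda^2/m_h^2)$ in units of $g/c_W$, and
\begin{align}
 |G_n|=\frac{|\eta|}{64\pi^2v^2}\log\frac{\Lambda^2}{m_h^2}.
\end{align}
The $Z$ coupling to protons is $-(1-4s_W^2)$ times that to neutrons, so omitting
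it overestimates the amplitude. Adding the two magnitudes gives
\begin{align}
 k_N=\frac{16\pi^2}{e\,\kappa D}\bigg[
   \frac{\alpha\,V^{(p)}}{6\pi m_h^2}\log\frac{m_h^2}{m_\tau^2}
  +\frac{V^{(n)}}{32\pi^2v^2}\log\frac{\Lambda^2}{m_h^2}\bigg].
\end{align}
Table~\ref{tab:nuclei} uses $\Lambda=100$~TeV. This is a generous value, since
$\tau$ couplings near the LHC limits correspond to $\Lambda\simeq6$~TeV for a
Wilson coefficient of order one.

\end{document}
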